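\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Ma}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}

\title[A short proof of the weighted multiplier theorem]
{A short proof of the sharp weighted spectral multiplier theorem under Gaussian bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a non-negative self-adjoint operator $L$ on a doubling metric measure space, with a heat kernel that obeys Gaussian upper bounds. Duong, Sikora and Yan showed that a Plancherel estimate for $L$ implies a sharp H\"ormander-type multiplier theorem on weighted $L^p$ spaces. We give a short, self-contained proof, for the larger class of weights later obtained by Bui. It uses no complex-time heat kernel bounds, no interpolation of kernel estimates and no Calder\'on--Zygmund decomposition. It does not assume the unweighted theorem, which is obtained along the way.
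\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

To a non-negative self-adjoint operator $L$ on $L^2(X)$ and a bounded Borel function $F$ on $[0,\infty)$, the spectral theorem attaches the bounded operator
$$
F(L)=\int_{[0,\infty)}F(\lambda)\,dE_L(\lambda).
$$
Multiplier theorems of H\"ormander type show that $F(L)$ is bounded on other spaces as well, provided that
\begin{equation}\label{hor}
\sup_{t>0}\|\eta\,\delta_tF\|_{W^q_s}<\infty .
\end{equation}
Here $\eta\in C_c^\infty(0,\infty)$ is fixed and non-zero, $\delta_tF(\lambda)=F(t\lambda)$, and $\|G\|_{W^q_s}=\|(I-d^2/d\lambda^2)^{s/2}G\|_q$.

Let $X$ have doubling dimension $n$, and let the heat kernel of $L$ satisfy Gaussian bounds. Duong, Ouhabaz and Sikora \cite{DOS} proved that \eqref{hor} with $s>n/2$ gives boundedness on $L^p$, $1<p<\infty$, if $L$ satisfies a Plancherel estimate with exponent $q$. Duong, Sikora and Yan \cite{DSY} extended this to $L^p(w)$ for $p>r_0$ and $w\in A_{p/r_0}$, with an explicit $r_0<2$. Bui \cite{B} refined their computation and reached $r_0=\max(1,n/s)$, the exponent found for Fourier multipliers by Kurtz and Wheeden \cite{KW}. Gong and Yan \cite{GY} gave another approach, which passes through weighted inequalities for the Lusin and Littlewood--Paley functions of $L$.

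The proofs in \cite{DSY} and \cite{B} combine an interpolation argument for off-diagonal estimates with three substantial earlier results. The first is the kernel estimate \cite[Lemma 4.3]{DOS}, which rests on complex-time heat kernel bounds and the interpolation method of Mauceri and Meda \cite{MM}. The second is the unweighted theorem of \cite{DOS}, which rests on the weak type $(1,1)$ theory of Duong and McIntosh \cite{DM}. The third is the weighted criterion of Auscher and Martell \cite[Theorem 3.7]{AM}.

Our purpose is to prove the theorem without quoting any of these. We take for granted only textbook facts about maximal functions, $A_p$ weights and function spaces on the line, and we state them where they are needed. There are three steps.

\begin{enumerate}
\item A dyadic piece of $F(L)$ is a function of the \emph{bounded} operator $A=e^{-t^mL}$. We cut this function at frequency $N$. The Plancherel estimate bounds the high frequencies by $N^{-s}$. The low frequencies are negligible beyond distance $CNt$, simply because $\|e^{i\xi A}\|\le e^{|\xi|\,\|A\|}$ on an exponentially weighted $L^2$ space. No derivatives are lost, so none have to be recovered by interpolation.
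\item H\"older's inequality then bounds each dyadic piece pointwise by $L^r$ averages, for every $r>\max(1,n/s)$.
\item One short good-$\lambda$ argument is used twice. With $r=2$ and $w=1$ it gives, by duality, the unweighted theorem. With this in hand it can be applied with $r$ near $r_0$, and it gives the weighted theorem.
\end{enumerate}

The theorems are those of \cite{DSY} and \cite{B}; the contribution here is the shorter route. Its ingredients have earlier sources. Fourier expansion in a bounded operator, combined with weighted norms, goes back to Dixmier \cite{Di}, Hulanicki \cite{Hu} and Hebisch \cite{He}. Chen, Ouhabaz, Sikora and Yan \cite{COSY} combine it with a Plancherel-type condition, using commutators and amalgam spaces; this is the work closest to step (1). Matching a frequency cut-off to a distance is familiar from the wave equation method \cite{CGT,A}. The argument in step (3) is a stripped-down form of those in \cite{CF,M,ACDH,AM}, where it already serves to pass from $L^2$ to $L^p$ with $p>2$. In place of a covering lemma we use an averaging device of the kind found in \cite{CMS}.

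Section 2 contains the facts on weights and the good-$\lambda$ argument. The multiplier theorems are stated in Section 3 and proved in Section 4.

\section{Weights and singular integrals}

Throughout, $(X,d)$ is a metric space with a Borel measure $\mu$. The open balls $B(x,\rho)$ have finite positive measure $V(x,\rho)$, and
\begin{equation}\label{doubling}
V(x,R)\le C(R/\rho)^nV(x,\rho),\qquad x\in X,\quad R\ge\rho>0 .
\end{equation}
For a ball $B$ and $1\le r<\infty$ put
$$
[f]_{r,B}=\Big(\frac1{\mu(B)}\int_B|f|^r\,d\mu\Big)^{1/r},
\qquad \Ma_rf(x)=\sup_{B\ni x}\,[f]_{r,B}.
$$
The function $\Ma_rf$ is lower semicontinuous and dominates $|f|$ almost everywhere, and $\Ma_r$ is of weak type $(r,r)$.

\medskip
\noindent{\bf Muckenhoupt weights.}
For $1<p<\infty$, a weight $w$ belongs to $A_p$ if
$\sup_B\,[w]_{1,B}\,[w^{-1/(p-1)}]_{1,B}^{p-1}<\infty$.
We write $dw=w\,d\mu$ and $L^p(w)=L^p(X,dw)$. The following facts are classical; see \cite[Chapter I]{ST}.

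\begin{lemma}\label{weights}
Let $1<p<\infty$ and $w\in A_p$.

{\rm (i)} $\Ma_1$ is bounded on $L^p(w)$.

{\rm (ii)} There is $p_1\in(1,p)$ such that $w\in A_{p_2}$ for all $p_2\ge p_1$.

{\rm (iii)} The measure $dw$ is doubling, and there is $\theta>0$ such that
$w(E)\le C(\mu(E)/\mu(B))^\theta w(B)$ for all balls $B$ and measurable $E\subset B$.
\end{lemma}

\noindent{\bf A criterion for weighted estimates.}
We shall apply the next result with $u=Tf$, where $T$ is a spectral multiplier.

\begin{theorem}\label{criterion}
Let $1\le r<p<\infty$ and $w\in A_{p/r}$. Let $u,f\in L^r\cap L^p(w)$ satisfy $\|u\|_r\le C_0\|f\|_r$. Suppose that for each ball $B$ one can write $u=u_B+v_B$ so that, for all $z\in B$,
\begin{equation}\label{split}
\|u_B\|_{L^\infty(B)}\le C_0\big(\Ma_ru(z)+\Ma_rf(z)\big),
\qquad [v_B]_{r,B}\le C_0\Ma_rf(z).
\end{equation}
Then $\|u\|_{L^p(w)}\le C\|f\|_{L^p(w)}$, where $C$ depends only on $C_0,p,r,w$ and $X$.
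\end{theorem}

\begin{proof}
For $0<\gamma<1$ and $\lambda>0$ put
$$
g=\Ma_ru+\gamma^{-1}\Ma_rf,\qquad \Omega=\{g>\lambda\},\qquad E=\{|u|>(C_0+1)\lambda\}.
$$
The set $\Omega$ is open and contains $E$ up to a null set. The constants below do not depend on $\gamma$ or $\lambda$.

Suppose that a ball $B$ contains a point $z\notin\Omega$. By \eqref{split}, $|v_B|>\lambda$ almost everywhere on $E\cap B$, while $[v_B]_{r,B}\le C_0\gamma\lambda$. Thus $\mu(E\cap B)\le(C_0\gamma)^r\mu(B)$, and Lemma \ref{weights}(iii) gives
\begin{equation}\label{local}
w(E\cap B)\le C\gamma^{r\theta}w(B).
\end{equation}

Let $\lambda>\lambda_0:=\inf g$, so that $\Omega\ne X$. Put $\rho(x)=d(x,X\setminus\Omega)$. For $x\in\Omega$, the ball $B_x=B(x,2\rho(x))$ satisfies \eqref{local}. If $y\in\Omega$ and $d(x,y)<\rho(y)/2$, then $\rho(y)/2<\rho(x)<3\rho(y)/2$, so $x\in\Omega$ and $y\in B_x\subset B(y,4\rho(y))$. Hence
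$$
\int_\Omega\frac{\one_{B_x}(y)}{w(B_x)}\,dw(x)\ge\frac{w(B(y,\rho(y)/2))}{w(B(y,4\rho(y)))}\ge c>0 .
$$
Integrating over $y\in E$, we obtain
\begin{equation}\label{goodlambda}
w(E)\le C\int_\Omega\frac{w(E\cap B_x)}{w(B_x)}\,dw(x)\le C\gamma^{r\theta}w(\Omega),\qquad\lambda>\lambda_0 .
\end{equation}

The weak type of $\Ma_r$ shows that $\lambda_0=0$ if $\mu(X)=\infty$, and that $\lambda_0\le C\gamma^{-1}\mu(X)^{-1/r}\|f\|_r$ otherwise. In both cases $\lambda_0\le C\gamma^{-1}\Ma_rf$ everywhere. Now integrate \eqref{goodlambda} against $\lambda^{p-1}d\lambda$. Since $\Ma_r$ is bounded on $L^p(w)$,
\begin{align*}
\|u\|_{L^p(w)}^p&\le C\int_X\lambda_0^p\,dw+C\gamma^{r\theta}\|g\|_{L^p(w)}^p\\
&\le C\gamma^{-p}\|f\|_{L^p(w)}^p+C\gamma^{r\theta}\|u\|_{L^p(w)}^p .
\end{align*}
The last term is finite, and for small $\gamma$ it can be absorbed on the left.
\end{proof}

\section{Spectral multiplier theorems on weighted spaces}

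From now on $L$ is non-negative and self-adjoint on $L^2(X)$, and $e^{-tL}$ has a kernel $p_t$ with
\begin{equation}\tag{GE}
|p_t(x,y)|\le\frac C{V(x,t^{1/m})}\exp\Big(-c\Big(\frac{d(x,y)}{t^{1/m}}\Big)^{m/(m-1)}\Big)
\end{equation}
for some $m\ge2$. We denote the kernel of an operator $T$ by $K_T$, and fix
$$
s>n/2,\qquad 2\le q\le\infty,\qquad r_0=\max(1,n/s)<2 .
$$

Since $L$ may have eigenvalues, the usual convention on representatives is in force. The norm $\|\cdot\|_\infty$ of a multiplier is its supremum. If $q=\infty$, or if $s>1/q$ in Theorem \ref{compact}, then $F$ is the continuous representative of its Sobolev class on $(0,\infty)$.

\begin{theorem}\label{main}
Suppose that, whenever $R>0$ and $H$ is a bounded Borel function supported in $[0,R]$,
\begin{equation}\label{planch}
\|K_{H(\sqrt[m]L)}(\cdot,y)\|_2^2\le\frac C{V(y,1/R)}\|\delta_RH\|_q^2\qquad\text{for a.e. }y .
\end{equation}
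Let $r_0<p<\infty$ and $w\in A_{p/r_0}$. Then every bounded Borel function $F$ satisfies
$$
\|F(L)\|_{L^p(w)\to L^p(w)}\le C\Big(\sup_{t>0}\|\eta\,\delta_tF\|_{W^q_s}+|F(0)|\Big),
$$
with $C$ independent of $F$.
\end{theorem}

\begin{theorem}\label{infty}
For $q=\infty$, the conclusion of Theorem \ref{main} holds under {\rm(GE)} alone.
\end{theorem}

\begin{proof}
The function $K_{H(\sqrt[m]L)}(\cdot,y)$ is the image of $p_{R^{-m}}(\cdot,y)$ under the operator $e^{L/R^m}H(\sqrt[m]L)$, whose norm is at most $e\|H\|_\infty$. By (GE) and \eqref{doubling}, $\|p_{R^{-m}}(\cdot,y)\|_2^2\le C/V(y,1/R)$. So \eqref{planch} holds, as was observed in \cite{DOS}.
\end{proof}

On spaces of finite measure one uses instead the discrete norms of \cite{CS,DOS}. For $H$ supported in $[-1,2]$ and an integer $\nu\ge1$, they are
$$
\|H\|_{\nu,q}=\Big(\frac1{3\nu}\sum_{\ell=1-\nu}^{2\nu}\ \sup_{[(\ell-1)/\nu,\,\ell/\nu)}|H|^q\Big)^{1/q},
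\qquad\|H\|_{\nu,\infty}=\|H\|_\infty .
$$

\begin{theorem}\label{compact}
Let $\mu(X)<\infty$. Suppose that, whenever $\nu\ge1$ is an integer and $H$ is a bounded Borel function supported in $[-1,\nu+1]$,
\begin{equation}\label{cluster}
\|K_{H(\sqrt[m]L)}(\cdot,y)\|_2^2\le\frac C{V(y,1/\nu)}\|\delta_\nu H\|_{\nu,q}^2\qquad\text{for a.e. }y .
\end{equation}
Let $r_0<p<\infty$ and $w\in A_{p/r_0}$. Then every bounded Borel function $F$ satisfies
$$
\|F(L)\|_{L^p(w)\to L^p(w)}\le C\Big(\sup_{t>1}\|\eta\,\delta_tF\|_{W^q_s}+\|F\|_\infty\Big).
$$
\end{theorem}

\noindent{\bf Remarks.}

1) Theorems 3.1--3.3 of \cite{DSY} are the same statements with $r_0$ replaced by $r_D=\max\big(1,\frac{2(n+D)}{2s+D}\big)$, where $D\ge0$ is an exponent that compares the volumes of balls with different centres. Since $2s>n$, we have $r_0\le r_D$ and $A_{p/r_D}\subset A_{p/r_0}$. So those theorems are contained in the ones above.

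2) Applying the theorems to $\overline F$ and taking adjoints gives the same bounds when $1<p<r_0'$ and $w^{1-p'}\in A_{p'/r_0}$. This contains \cite[Corollary 3.4]{DSY}.

\section{Proofs of Theorems \ref{main} and \ref{compact}}

Fix a real, even Schwartz function $\psi$ on $\R$ such that $\widehat\psi$ is supported in $[-1,1]$ and equals $1$ near $0$. Put $\psi_N=N\psi(N\cdot)$ and
$$
\|G\|_*=\|G\|_q+\sup_{N\ge1}N^s\|G-G*\psi_N\|_q .
$$
This is a standard norm on the Besov space $B^s_{q,\infty}(\R)$. We use three of its textbook properties; see \cite[Theorem 6.2.4]{BL} and \cite[\S\S 2.8, 2.10]{T}.
\begin{itemize}
\item $\|G\|_*\le C\|G\|_{W^q_s}$.
\item $\|\chi G\|_*\le C\|\chi\|_{C^k}\|G\|_*$ for any integer $k>s$.
\item A smooth invertible change of variable changes $\|G\|_*$ by a bounded factor, for $G$ supported in a fixed compact interval.
\end{itemize}
The multipliers in Lemma \ref{tail} and Proposition \ref{pointwise} are real, bounded and Borel, and subject to the convention of Section 3.

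Fix $t>0$; no constant will depend on it. Write
$$
A=e^{-t^mL},\qquad h_x=p_{t^m}(\cdot,x),\qquad d_t=d/t,\qquad V_x=V(x,t).
$$
Since $A$ is self-adjoint, $Af(x)=\langle f,h_x\rangle$. So for real bounded $\Phi$ and $f\in L^2$,
\begin{equation}\label{rep}
A\Phi(A)f(x)=\langle f,\Phi(A)h_x\rangle,\qquad K_{A\Phi(A)}(\cdot,x)=\Phi(A)h_x .
\end{equation}
By (GE) and \eqref{doubling},
$$
|h_y(x)|=|h_x(y)|\le CV_x^{-1}e^{-2d_t(x,y)},\qquad\int_Xe^{-d_t(x,y)}\,d\mu(y)\le CV_x .
$$
Hence, for some constant $\kappa\ge1$,
\begin{equation}\label{heat}
\|e^{d_t(x,\cdot)}h_x\|_1\le\kappa,\qquad\|e^{d_t(x,\cdot)}h_x\|_2\le CV_x^{-1/2}.
\end{equation}
Finally, let $\Psi$ be supported in $[e^{-5},e^{-1/2}]$. Apply \eqref{planch} with $R=5/t$ to
\begin{equation}\label{change}
H(\lambda)=e^{-(t\lambda)^m}\Psi\big(e^{-(t\lambda)^m}\big),\qquad\lambda\ge0 .
\end{equation}
After a change of variable, this gives
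\begin{equation}\label{planchA}
\|\Psi(A)h_x\|_2\le CV_x^{-1/2}\|\Psi\|_q .
\end{equation}

\begin{lemma}\label{tail}
Assume \eqref{planch}, and let $\Phi$ be supported in $[e^{-4},e^{-1}]$. Then for a.e.\ $x$ and all $R\ge0$,
$$
\|\Phi(A)h_x\|_{L^2(\{d_t(x,\cdot)\ge R\})}\le C(1+R)^{-s}V_x^{-1/2}\|\Phi\|_* .
$$
\end{lemma}

\begin{proof}
Let $\|\Phi\|_*=1$, so that $\|\Phi\|_1\le C$. For an integer $N\ge1$ put $\Phi_N=\Phi*\psi_N$.

Fix a smooth real function $\chi$, supported in $[e^{-5},e^{-1/2}]$ and equal to $1$ near $[e^{-4},e^{-1}]$. Then $\|\chi(\Phi-\Phi_N)\|_q\le CN^{-s}$. The remaining part $(1-\chi)(\Phi-\Phi_N)=(\chi-1)\Phi_N$ is uniformly $O(N^{-s})$, because $\psi$ decays rapidly. Apply \eqref{planchA} to the first part, and the spectral theorem and \eqref{heat} to the second. This gives
\begin{equation}\label{high}
\|(\Phi-\Phi_N)(A)h_x\|_2\le CN^{-s}V_x^{-1/2}.
\end{equation}

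By the triangle inequality, the kernel of $e^{d_t(x,\cdot)}Ae^{-d_t(x,\cdot)}$ is dominated by the symmetric kernel $e^{d_t(y,z)}|h_z(y)|$. By \eqref{heat} and Schur's test, $A$ therefore has norm at most $\kappa$ on the space $L^2(e^{2d_t(x,\cdot)}d\mu)\subset L^2$. Summing the exponential series, we see that $e^{i\xi A}$ has norm at most $e^{\kappa|\xi|}$ there. Since
$$
\Phi_N(A)=\frac1{2\pi}\int_{-N}^N\widehat{\Phi_N}(\xi)\,e^{i\xi A}\,d\xi
\qquad\text{and}\qquad|\widehat{\Phi_N}|\le C,
$$
it follows from \eqref{heat} that
\begin{equation}\label{low}
\|e^{d_t(x,\cdot)}\Phi_N(A)h_x\|_2\le Ce^{\kappa N}V_x^{-1/2}.
\end{equation}

By \eqref{high} and \eqref{low}, the norm in the statement is at most
$$
C\big(N^{-s}+e^{\kappa N-R}\big)V_x^{-1/2}.
$$
Take $N=1+\lfloor R/(2\kappa)\rfloor$.
\end{proof}

\begin{prop}\label{pointwise}
Assume \eqref{planch}. Let $r_0<r\le2$, so that $\varepsilon=s-n/r>0$, and let $G$ be supported in $[1,4]$. Then for $t>0$, $f\in L^2$ and a.e.\ $x$,
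$$
|G(t^mL)f(x)|\le C\|G\|_*\sum_{k\ge0}2^{-k\varepsilon}\,[f]_{r,B(x,2^kt)} .
$$
\end{prop}

\begin{proof}
Let $\|G\|_*=1$. Lemma \ref{tail} applies to both $\Phi(a)=a^{-1}G(-\log a)$ and $\widetilde\Phi(a)=a^{-1}\Phi(a)$, and $\|\Phi\|_*+\|\widetilde\Phi\|_*\le C$. Put $K_x=\Phi(A)h_x=A\widetilde\Phi(A)h_x$. By \eqref{rep},
$$
G(t^mL)f(x)=\langle f,K_x\rangle,\qquad K_x(y)=\langle\widetilde\Phi(A)h_x,h_y\rangle .
$$
Every point of $X$ is at distance at least $d(x,y)/2$ from $x$ or from $y$. Split the last inner product accordingly. The Cauchy--Schwarz inequality, Lemma \ref{tail} and \eqref{heat} give
\begin{equation}\label{sup}
|K_x(y)|\le C(1+d_t(x,y))^{-s}(V_xV_y)^{-1/2}.
\end{equation}

Let $B_k=B(x,2^kt)$, $U_0=B_0$, and $U_k=B_k\setminus B_{k-1}$ for $k\ge1$. Put $b_k=2^{kn}/\mu(B_k)$. If $y\in B_k$, then $B_k\subset B(y,2^{k+1}t)$, so $V_y^{-1}\le Cb_k$. Thus Lemma \ref{tail} and \eqref{sup} give
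$$
\|K_x\|_{L^2(U_k)}\le C2^{-ks}b_k^{1/2},\qquad\|K_x\|_{L^\infty(U_k)}\le C2^{-ks}b_k .
$$
Since $r'\ge2$, it follows that $\|K_x\|_{L^{r'}(U_k)}\le C2^{-ks}b_k^{1/r}$. By H\"older's inequality,
$$
\int_{U_k}|fK_x|\,d\mu\le C2^{-k\varepsilon}[f]_{r,B_k}.
$$
Summing over $k$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $0\le\varphi\in C_c^\infty(1,4)$ with $\sum_{j\in\Z}\varphi(2^{-j}\lambda)=1$ for $\lambda>0$. Put
$$
G_j=\varphi\,\delta_{2^j}F,\qquad t_j=2^{-j/m},\qquad T_j=G_j(t_j^mL)=\varphi(2^{-j}L)F(L).
$$
The function $\varphi$ is a finite sum of smooth multiples of dilates of $\eta$. Hence $\|G_j\|_*\le C\sup_{t>0}\|\eta\,\delta_tF\|_{W^q_s}$. After subtracting $F(0)$, taking real and imaginary parts and normalizing, we may assume that $F$ is real, $F(0)=0$ and $\|G_j\|_*\le1$ for all $j$.

Let $T=\sum_{j\in J}T_j$ with $J$ finite, and let $f$ be bounded with bounded support. As $J$ increases to $\Z$, $Tf\to F(L)f$ in $L^2$. By Fatou's lemma and density, it suffices to prove $\|Tf\|_{L^p(w)}\le C\|f\|_{L^p(w)}$. Here and below, constants are independent of $J$.

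Proposition \ref{pointwise} gives
\begin{equation}\label{crude}
|T_jf|\le C\Ma_rf,\qquad r_0<r\le2 .
\end{equation}
Taking $r<2$, we see that $\|T_j\|_{2\to2}\le C$. The operators $T_j$ with $j$ of a given parity have disjoint spectral supports, so $\|T\|_{2\to2}\le C$.

\smallskip
\noindent{\it Claim. Let $r_0<r\le2$, and suppose that $\|T\|_{r\to r}\le C$. Then $\|Tf\|_{L^p(w)}\le C\|f\|_{L^p(w)}$ whenever $r<p<\infty$ and $w\in A_{p/r}$.}
\smallskip

We apply Theorem \ref{criterion} to $u=Tf$, which lies in $L^p(w)$ by \eqref{crude}. Given a ball $B$ of radius $\rho$, let $2B$ be the concentric ball of radius $2\rho$. Put $P=e^{-\rho^mL}$, $f_0=f\one_{2B}$, $f_1=f-f_0$, and
$$
u_B=Pu+(I-P)Tf_1,\qquad v_B=(I-P)Tf_0 .
$$
Then $u=u_B+v_B$. Let $z\in B$. By \eqref{heat} and Schur's test, $\|P\|_{r\to r}\le\kappa$. So
$$
[v_B]_{r,B}\le C\mu(B)^{-1/r}\|f_0\|_r\le C\Ma_rf(z).
$$

To estimate $u_B$, let $y\in B$. If $R\ge\rho$, then $z\in B(y,2R)$. Hence, for any function $g$,
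\begin{equation}\label{large}
[g]_{r,B(y,R)}\le C\Ma_rg(z),\qquad R\ge\rho .
\end{equation}
By (GE) and \eqref{large},
$$
|Pu(y)|\le C\sum_{k\ge0}2^{-k}[u]_{r,B(y,2^k\rho)}\le C\Ma_ru(z).
$$
Next, $(I-P)T_j=\widetilde G_j(t_j^mL)$, where
$$
\widetilde G_j(\lambda)=\big(1-e^{-(\rho/t_j)^m\lambda}\big)G_j(\lambda),
\qquad\|\widetilde G_j\|_*\le C\min\{1,(\rho/t_j)^m\}.
$$
Apply Proposition \ref{pointwise} to $\widetilde G_j$ and $f_1$ at the point $y$. The terms with $2^kt_j\le\rho$ vanish, because $B(y,\rho)\subset2B$. The others are controlled by \eqref{large}. Therefore, for a.e.\ $y\in B$,
$$
|(I-P)Tf_1(y)|\le C\sum_{j\in\Z}\min\big\{(\rho/t_j)^m,(t_j/\rho)^\varepsilon\big\}\,\Ma_rf(z)\le C\Ma_rf(z).
$$
This proves \eqref{split}, and with it the claim.

\smallskip
The claim with $r=2$ and $w=1$ bounds $T$ on $L^p$ for $2<p<\infty$. Since $T$ is self-adjoint, $\|T\|_{r\to r}\le C$ for each $1<r\le2$. So the hypothesis of the claim always holds. Now let $p>r_0$ and $w\in A_{p/r_0}$. By Lemma \ref{weights}(ii), $w\in A_{p/r}$ for some $r$ with $r_0<r<\min(2,p)$. The claim with this $r$ proves the theorem.
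\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}]
The preceding argument used \eqref{planch} only to obtain \eqref{high}. We first dispose of the bottom of the spectrum, and then derive \eqref{high} from \eqref{cluster}.

The space $X$ is bounded. Indeed, if $d(x,x_0)=2R$, then
$$
V(x_0,R)\le CV(x,R)\le C\mu\big(X\setminus B(x_0,R)\big),
$$
which is impossible for large $R$ because $\mu(X)<\infty$. It follows that $V(x,\rho)\ge c\rho^n$ for $\rho\le1$, and that $p_1$ is bounded. If $F_0$ is supported in $[0,b]$, factor $F_0(L)=e^{-L}\big(e^{2L}F_0(L)\big)e^{-L}$ to obtain
\begin{equation}\label{bottom}
|F_0(L)f|\le C_b\|F_0\|_\infty\|f\|_1\le C_b\|F_0\|_\infty\,\Ma_1f .
\end{equation}
So we need only treat $\sum_{j\ge j_0}T_j$. We fix $j_0\ge0$, depending only on $\eta$ and $\varphi$, so that $\|G_j\|_*\le C\sup_{t>1}\|\eta\,\delta_tF\|_{W^q_s}$ for $j\ge j_0$.

Only scales $t\le1$ now occur, and Lemma \ref{tail} is trivial for $R>\operatorname{diam}(X)/t$. It is therefore enough to prove \eqref{high} for $t\le1$ and $N\le C/t$. We may assume $q<\infty$, since \eqref{planch} always holds for $q=\infty$.

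Suppose first that $s>1/q$. Let $\Psi\in C^1$ be supported in $[e^{-5},e^{-1/2}]$, define $H$ by \eqref{change}, and let $\nu=\lceil5/t\rceil$. On a unit interval, the supremum of $|H|^q$ is at most the integral of $|H|^q+q|H|^{q-1}|H'|$. Sum over the intervals, change variables, and use H\"older's inequality and \eqref{cluster}. The result is
$$
\|\Psi(A)h_x\|_2\le CV_x^{-1/2}\big(\|\Psi\|_q^q+t\,\|\Psi\|_q^{q-1}\|\Psi'\|_q\big)^{1/q}.
$$
Since $\Phi$ is continuous, $\chi(\Phi-\Phi_N)$ is the uniformly convergent sum of the functions $\Psi_M=\chi(\Phi_{2M}-\Phi_M)$ over $M=N,2N,4N,\dots$. We have $\|\Psi_M\|_q\le CM^{-s}$, and $\|\Psi_M'\|_q\le CM^{1-s}$ by Bernstein's inequality. As $s>1/q$ and $tN\le C$,
$$
\big\|\big(\chi(\Phi-\Phi_N)\big)(A)h_x\big\|_2\le CV_x^{-1/2}\sum_MM^{-s}(1+tM)^{1/q}\le CN^{-s}V_x^{-1/2}.
$$
The part $(1-\chi)(\Phi-\Phi_N)$ is handled as before, and \eqref{high} follows.

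The remaining case $s\le1/q$ is degenerate. Apply \eqref{cluster} to $H=\one_{[\nu-1,\nu)}$ and integrate in $y$. This shows that the projection $H(\sqrt[m]L)$ has squared Hilbert--Schmidt norm at most $C\nu^{n-2/q}$. Since $n<2s\le2/q$, the projection vanishes for large $\nu$. So $L$ is bounded, and \eqref{bottom} already proves the theorem.
\end{proof}

\end{document}
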